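\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rk}{\mathrm{rk}}

\numberwithin{equation}{section}

\title{Chow instability of Calabi--Yau manifolds via stability thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

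\begin{document}

\begin{abstract}
We show that in every dimension $n\ge 3$ there are Calabi--Yau manifolds, embedded by complete linear systems, that are Chow unstable. In our examples the embedding by $kL$, with $L$ very ample, stays unstable for all $k$ up to a bound that is doubly exponential in $n$. Hence Donaldson's theorem on balanced metrics has no effective version with a polynomial or exponential bound in the dimension, even for Ricci-flat metrics. We also construct families of Calabi--Yau manifolds that violate the Cornalba--Harris inequality in the same range.
\end{abstract}

\maketitle

\section{Introduction}

Chow stability is the condition under which geometric invariant theory provides moduli for embedded varieties \cite{Mum77}. It also has an analytic meaning: by the work of Zhang \cite{Zha96} and Luo \cite{Luo98}, an embedded manifold is Chow polystable exactly when it can be moved to a balanced position. Suppose that $X$ is a Calabi--Yau manifold and $L$ is an ample line bundle on it. Yau's theorem \cite{Yau78} gives a Ricci-flat metric in $c_1(L)$, and Donaldson's theorem \cite{Don01} then shows that the embedding of $X$ by $|kL|$ is Chow stable for $k\gg 0$. The proof does not say how large $k$ has to be.

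In the classical cases, very ampleness is enough. Smooth Calabi--Yau hypersurfaces in projective space are stable, as are elliptic curves embedded by complete linear systems \cite{Mum77}. Kempf \cite{Kem78} treated complete embeddings of abelian varieties of any dimension, and Morrison \cite{Mor99} proved Hilbert stability for generic K3 surfaces. For K3 surfaces with ADE singularities, Li \cite{Li26} recently obtained Chow stability with an explicit exponent depending only on the degree. These results leave open whether every Calabi--Yau manifold embedded by a complete linear system is Chow semistable, and if not, whether a modest multiple of the embedding line bundle always suffices, as in Fujita's conjecture.

We answer both questions in the negative. Let
\[
s_0=2,\quad s_1=3,\quad s_2=7,\quad s_3=43,\quad\dots,\qquad s_{d}=s_0s_1\cdots s_{d-1}+1
\]
be Sylvester's sequence.

\begin{thm}[=Theorem \ref{thm:sylvester}] \label{main:sylvester}
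For every $n\ge 3$ there are a Calabi--Yau manifold $X$ of dimension $n$ and a very ample line bundle $L$ on $X$ such that $(X,kL)$ is Chow unstable for every integer $k$ with
\[
1\le k<\frac{2(s_{n-1}-1)}{3n}.
\]
In particular, none of these line bundles $kL$ carries a balanced metric.
\end{thm}

For $n=3,4,5,6$ the range is $k\le 1$, $6$, $240$ and $362604$ respectively, and in general $s_{n-1}-1\ge 2^{2^{n-2}}$. Example \ref{expl:threefold} gives an unstable Calabi--Yau threefold of degree $360$ in $\bP^{77}$ that can be checked by hand. Theorem \ref{main:sylvester} shows that an exponent which works for all polarized Calabi--Yau $n$-folds must be at least doubly exponential in $n$. We do not decide whether such an exponent exists.

The earlier examples of Chow instability in the presence of canonical metrics that we know of involve either singularities or continuous symmetries. Odaka \cite{Oda12} found K\"ahler--Einstein orbifolds that are asymptotically Chow unstable, and Ono, Sano and Yotsutani \cite{OSY12} found a toric K\"ahler--Einstein Fano manifold with the same property. Closest to our result is the work of Delcroix, Lee and Yotsutani \cite[Proposition 7.13]{DLY26}. They exhibit a spherical variety on which no single exponent works for all K-polystable polarizations. The varieties in Theorem \ref{main:sylvester}, by contrast, are smooth, have no vector fields, and are asymptotically Chow stable for every polarization.

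Our examples are fibered in plane cubics. The length of the unstable range is controlled by the stability threshold $\delta(B)$ of the base (see Subsection \ref{sec:delta}).

\begin{thm}[=Theorem \ref{thm:criterion}] \label{main:criterion}
Let $B$ be a smooth projective toric variety with $-K_B$ nef, and let $H$ be a nef line bundle on $B$ such that $H-K_B$ is ample. For all sufficiently large $N$ the following holds. If $X\subseteq B\times \bP^2$ is a smooth anticanonical divisor and $L$ is the restriction of $(H-NK_B)\boxtimes \cO(1)$ to $X$, then $(X,kL)$ is Chow unstable for
\[
1\le k<\frac{2}{3\,\delta(B)}.
\]
\end{thm}

One of the main uses of stability at a fixed level is the slope inequality of Cornalba and Harris \cite{CH88}, which holds for families over a curve whose general fiber is Hilbert or Chow semistable; see also \cite{Bos94}. Our computation shows that a Calabi--Yau general fiber cannot replace this hypothesis.

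\begin{thm}[=Theorem \ref{thm:slope}] \label{main:slope}
For every $n\ge 3$ there are a smooth projective variety $\cX$, a flat morphism $g\colon \cX\to\bP^1$ whose general fiber $X$ is a Calabi--Yau $n$-fold, and a $g$-very ample line bundle $\cL$ such that
\[
\frac{(k\cL)^{n+1}}{(n+1)\,(k\cL|_X)^n}<\frac{\deg g_*(k\cL)}{\rk\, g_*(k\cL)}
\qquad\text{for } 1\le k<\frac{2(s_{n-1}-1)}{3n}.
\]
\end{thm}

\subsection{Overview of the proof}

Fix a toric prime divisor $E\subseteq B$, and let $S$ be the asymptotic average vanishing order of anticanonical sections along $E$. We filter the sections of $mL$ by the vanishing order along $E\times\bP^2$ of their lifts to $B\times \bP^2$. Let $\mu_m$ be the average weight of this filtration. If $(X,kL)$ is Chow semistable, then $\mu_k\le k\mu_\infty$, where $\mu_\infty=\lim \mu_m/m$.

Both sides grow linearly in $N$, and their leading terms cancel. For general $X$ we find
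\begin{equation} \label{eq:intro}
\lim_{N\to\infty}\,(k\mu_\infty-\mu_k)=\frac12-\frac{S}{3k}.
\end{equation}
The constant $\frac12$ is half the log discrepancy of $E$. It dominates as $k\to\infty$, in agreement with Donaldson's theorem. The second term comes from the Hilbert function of a plane cubic, and its coefficient is large when $B$ is far from being K-semistable. To finish, we need a smooth base with $-K_B$ nef and $S$ very large. Such bases come from Sylvester's sequence, which Esser, Totaro and Wang \cite{ETW22} used to build Calabi--Yau varieties with extreme invariants. The toric resolutions we need are due to Singh \cite{Sin25}.

Several ingredients of the computation have been used before in other settings. Ono \cite{Ono11} obstructed Chow semistability of toric manifolds by comparing the average of the lattice points in a polytope with its barycenter. Arezzo and Della Vedova \cite{ADV11} computed weights of complete intersections from those of the ambient space. Polarizations that make the base of a fibration large are standard in the study of constant scalar curvature metrics; see for instance \cite{Fin04}. Here we keep the degree on the fibers fixed and follow the exact dependence on $k$.

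\subsection{Structure of the paper}

Section \ref{sec:prelim} recalls the numerical criterion for Chow stability and the stability threshold of a toric variety. In Section \ref{sec:weights} we establish \eqref{eq:intro} and deduce Theorem \ref{main:criterion}. Section \ref{sec:applications} contains the explicit threefold and the proofs of Theorems \ref{main:sylvester} and \ref{main:slope}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Notation and conventions}

All varieties are complex and projective, and line bundles are written additively. A \emph{Calabi--Yau manifold} of dimension $n$ is a smooth connected variety $X$ with $K_X\sim 0$ and $H^i(X,\cO_X)=0$ for $0<i<n$. If $n\ge 2$, then $H^0(X,T_X)=H^0(X,\Omega_X^{n-1})=0$ by Hodge symmetry. For a very ample line bundle $L$, we call $(X,L)$ \emph{Chow semistable} if the Chow point of the image of $X$ under $|L|$ is semistable for $\mathrm{SL}(H^0(X,L))$, and \emph{Chow unstable} otherwise.

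We use the following facts on a smooth projective toric variety \cite{CLS11}: nef line bundles are globally generated and have no higher cohomology, and ample line bundles are very ample.

\subsection{Filtrations and Chow stability}

\begin{defn}
A \emph{filtration} on a finite dimensional vector space $U$ is a chain of subspaces $U=\cF^0U\supseteq \cF^1U\supseteq\cdots$ that is eventually zero. We put $\cF^jU=U$ for $j<0$. Its \emph{weight} and, when $U\ne0$, its \emph{average weight} are
\[
\wt(U,\cF)=\sum_{j\ge 1}\dim \cF^jU,\qquad \mu(U,\cF)=\frac{\wt(U,\cF)}{\dim U}.
\]
A collection of filtrations on the spaces $R_m=H^0(X,mL)$, $m\ge1$, is \emph{multiplicative} if $\cF^iR_m\cdot\cF^jR_{m'}\subseteq \cF^{i+j}R_{m+m'}$ for all $i,j,m,m'$.
\end{defn}

We need one direction of the Hilbert--Mumford criterion. Let $L$ be very ample, let $t_1,\dots,t_r$ be a basis of $H^0(X,L)$, and give $t_i$ an integer weight $\lambda_i\ge 0$. For $l\gg 0$ the monomials of degree $l$ in the $t_i$ span $H^0(X,lL)$. Let $\cG^jH^0(X,lL)$ be the span of those of weight at least $j$. Then $\wt(H^0(X,lL),\cG)$ is the largest total weight of a monomial basis.

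\begin{thm}[Mumford] \label{thm:mumford}
If $(X,L)$ is Chow semistable, then
\[
\lim_{l\to\infty}\frac{\mu(H^0(X,lL),\cG)}{l}\ \ge\ \frac{\lambda_1+\dots+\lambda_r}{r}.
\]
\end{thm}

This is \cite[Theorem 2.9 and Proposition 2.11]{Mum77}, applied to the weights $\max_j\lambda_j-\lambda_i$.

\begin{lem} \label{lem:unstable}
Let $L$ be very ample and let $\cF$ be a multiplicative filtration on the spaces $R_m=H^0(X,mL)$. Put $\mu_m=\mu(R_m,\cF)$ and assume that $\mu_\infty=\lim_{m\to\infty}\mu_m/m$ exists. If $k\mu_\infty<\mu_k$, then $(X,kL)$ is Chow unstable.
\end{lem}

\begin{proof}
Choose a basis $t_1,\dots,t_r$ of $R_k$ that contains a basis of every $\cF^jR_k$, and let $\lambda_i=\max\{j\mid t_i\in\cF^jR_k\}$. The average of the $\lambda_i$ is $\mu_k$. Let $\cG$ be the filtration on $R_{kl}$ defined by these weights. Multiplicativity gives $\cG^jR_{kl}\subseteq\cF^jR_{kl}$, so
\[
\lim_{l\to\infty}\frac{\mu(R_{kl},\cG)}{l}\le \lim_{l\to\infty}\frac{\mu_{kl}}{l}=k\mu_\infty<\mu_k .
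\]
Now apply Theorem \ref{thm:mumford} to $kL$.
\end{proof}

\subsection{Stability thresholds of toric varieties} \label{sec:delta}

Let $B$ be a smooth projective toric variety of dimension $d$ with $-K_B$ nef. For a toric prime divisor $E$, let $u_E$ be the primitive generator of the corresponding ray. If $D$ is a toric divisor with coefficient $c$ along $E$, then $H^0(B,D)$ has a basis of monomials $\chi^x$ indexed by the lattice points of the polytope of $D$. The section $\chi^x$ vanishes along $E$ to order $\langle x,u_E\rangle+c$, and the sections vanishing to order at least $j$ are spanned by monomials.

The polytope of $-K_B$ is $\Delta=\{x\mid \langle x,u_E\rangle\ge -1\text{ for all }E\}$. We set
\begin{equation} \label{eq:S}
S(E)=\lim_{a\to\infty}\frac{\mu(H^0(B,-aK_B),\ord_E)}{a}=\frac{1}{\mathrm{vol}(\Delta)}\int_\Delta\big(\langle x,u_E\rangle+1\big)\,dx
\end{equation}
and
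\[
\delta(B)=\min_E\frac{1}{S(E)},
\]
where $E$ runs over the toric prime divisors. By \cite[\S 7]{BJ20}, this is the stability threshold, in the sense of \cite{FO18}, of the anticanonical model of $B$. The proofs below only use \eqref{eq:S}.

\section{Chow weights of fibrations in plane cubics} \label{sec:weights}

Throughout this section, $B$ is a smooth projective toric variety of dimension $d\ge2$ with $A=-K_B$ nef, and $H$ is a nef toric divisor such that $A+H$ is ample. We fix a toric prime divisor $E$ and write $S=S(E)$.

\subsection{Vanishing orders on the base} \label{sec:base}

For integers $a,b\ge 0$ put
\[
h(a,b)=h^0(B,aA+bH),\qquad w(a,b)=\wt\big(H^0(B,aA+bH),\ord_E\big).
\]
We need the two top-degree terms of these functions. They are most easily read off from a $B$-bundle over $\bP^1$.

Let $\bC^*$ act on $B$ through the one-parameter subgroup $u_E$. Every toric divisor $D$ has a linearization, additive in $D$, for which the weight of a monomial section is its vanishing order along $E$. Twisting by the principal $\bC^*$-bundle of $\cO_{\bP^1}(1)$, we obtain a smooth projective variety $\cB$, a locally trivial fibration $\pi\colon\cB\to\bP^1$ with fiber $B$, and line bundles $\cA,\cH$ on $\cB$ that restrict to $A,H$ on the fibers. We fix the signs so that a line of weight $j$ gives $\cO_{\bP^1}(j)$. Thus
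\begin{equation} \label{eq:pushforward}
\pi_*(a\cA+b\cH)=\bigoplus_{t}\cO_{\bP^1}(\ord_E\, t),
\end{equation}
where $t$ runs over the monomial basis of $H^0(B,aA+bH)$.

The torus-invariant section of $\det T_B$ has weight $0$ for the natural linearization, and it vanishes to order $1$ along $E$. Writing $F$ for the class of a fiber of $\pi$, we therefore have $\cA=-K_{\cB/\bP^1}+F$, that is,
\begin{equation} \label{eq:K}
-K_{\cB}=\cA+F.
\end{equation}
Define
\[
V(a,b)=\frac{(aA+bH)^d}{d!},\qquad W(a,b)=\frac{(a\cA+b\cH)^{d+1}}{(d+1)!},\qquad \sigma(a,b)=\frac{W(a,b)}{V(a,b)}.
\]
The function $\sigma$ is homogeneous of degree one. Since $H$ is nef, we have $V(a,b)\ge V(a,0)=\mathrm{vol}(\Delta)a^d$ for $a,b\ge0$.

\begin{lem} \label{lem:base}
As $a\to\infty$, uniformly for $0\le b\le a+1$, we have
\begin{equation} \label{eq:expansion}
h(a,b)=V\left(a+\tfrac12,b\right)\big(1+O(a^{-2})\big),\qquad
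\frac{w(a,b)}{h(a,b)}=\sigma\left(a+\tfrac12,b\right)-\frac12+O(a^{-1}).
\end{equation}
Moreover, there is a constant $\gamma$ such that for fixed $b$ and $a\to\infty$,
\begin{equation} \label{eq:taylor}
\sigma(a,b)=Sa+\gamma b+O(a^{-1}),\qquad \partial_a\sigma(a,b)=S+O(a^{-1}).
\end{equation}
\end{lem}

\begin{proof}
Let $D=aA+bH$ and $\cD=a\cA+b\cH$. Since $D$ has no higher cohomology, we have $h(a,b)=\chi(B,D)$, and \eqref{eq:pushforward} gives $w(a,b)+h(a,b)=\chi(\cB,\cD)$. Write $O_j$ for a polynomial in $a,b$ of degree at most $j$. By Riemann--Roch and \eqref{eq:K},
\begin{align*}
h(a,b)&=\frac{D^d}{d!}+\frac{A\cdot D^{d-1}}{2(d-1)!}+O_{d-2}=V\left(a+\tfrac12,b\right)+O_{d-2},\\
w(a,b)+h(a,b)&=\frac{\cD^{d+1}}{(d+1)!}+\frac{(\cA+F)\cdot \cD^{d}}{2\,d!}+O_{d-1}\\
&=W\left(a+\tfrac12,b\right)+\tfrac12V\left(a+\tfrac12,b\right)+O_{d-1}.
\end{align*}
Subtracting, we get $w(a,b)=W(a+\frac12,b)-\frac12V(a+\frac12,b)+O_{d-1}$. Together with the lower bound on $V$, this gives \eqref{eq:expansion}.

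Taking $b=0$ and comparing with \eqref{eq:S}, we find $\sigma(1,0)=S$. By homogeneity we also have $\partial_a\sigma(1,0)=S$. The function $\sigma$ is smooth near $(1,0)$, and
\[
\sigma(a,b)=a\,\sigma(1,b/a),\qquad \partial_a\sigma(a,b)=(\partial_a\sigma)(1,b/a).
\]
Taylor's formula now gives \eqref{eq:taylor}, with $\gamma=\partial_b\sigma(1,0)$.
\end{proof}

\subsection{The filtration on an anticanonical divisor} \label{sec:hypersurface}

Let $Y=B\times\bP^2$. Since $-K_Y=A\boxtimes\cO(3)$ is globally generated, a general member of $|-K_Y|$ is smooth. Let $X=\{f=0\}$ be any smooth member and put $n=\dim X=d+1$.

\begin{lem} \label{lem:CY}
$X$ is a Calabi--Yau manifold.
\end{lem}

\begin{proof}
Adjunction gives $K_X\sim 0$. We have $H^i(Y,\cO_Y)=0$ for $i>0$, and hence $H^i(Y,K_Y)=0$ for $i\le n$ by Serre duality. The sequence $0\to K_Y\to\cO_Y\to\cO_X\to0$ then gives $H^0(X,\cO_X)=\bC$ and $H^i(X,\cO_X)=0$ for $0<i<n$.
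\end{proof}

For $N\ge 1$, the line bundle $L_Y=(NA+H)\boxtimes\cO(1)$ is very ample. Let $L=L_Y|_X$ and $R_m=H^0(X,mL)$. By Kodaira vanishing, for each $m\ge 1$ there is an exact sequence
\begin{equation} \label{eq:sequence}
0\to U_m'\xrightarrow{\ \cdot f\ }U_m\to R_m\to 0,
\end{equation}
where
\begin{align*}
U_m&=H^0(B,mNA+mH)\otimes H^0(\bP^2,\cO(m)),\\
U'_m&=H^0(B,(mN-1)A+mH)\otimes H^0(\bP^2,\cO(m-3)).
\end{align*}
For every $m\ge1$, the second factors have dimensions
\[
p_m=\frac{(m+1)(m+2)}{2},\qquad q_m=\frac{(m-1)(m-2)}{2},
\]
so that $p_m-q_m=3m$.

We filter $U_m$ and $U'_m$ by the vanishing order along $E\times\bP^2$, and we let $\cF^jR_m$ be the image of $\cF^jU_m$. This is a multiplicative filtration. Put $\mu_m=\mu(R_m,\cF)$, and let $e\ge 0$ be the vanishing order of $f$ along $E\times \bP^2$. Note that $e=0$ when $X$ is general.

\begin{prop} \label{prop:weight}
The limit $\mu_\infty=\lim_{m\to\infty}\mu_m/m$ exists and is given by
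\begin{equation} \label{eq:mu infty}
\mu_\infty=\frac{6W+\partial_aW-eV}{6V+\partial_aV}\,(N,1).
\end{equation}
For fixed $k\ge1$ and $N\to\infty$, we have
\begin{equation} \label{eq:chow weight}
k\mu_\infty-\mu_k=\frac12-\frac{S}{3k}-e\left(\frac12-\frac1{3k}\right)+O(N^{-1}).
\end{equation}
\end{prop}

\begin{proof}
Write
\[
h_m=h(mN,m),\qquad h'_m=h(mN-1,m),
\]
\[
\nu_m=\frac{w(mN,m)}{h_m},\qquad \nu'_m=\frac{w(mN-1,m)}{h'_m}.
\]
Vanishing order is additive on products, so $\cF^jU_m\cap fU'_m=f\cdot\cF^{j-e}U'_m$. It follows from \eqref{eq:sequence} that
\begin{equation} \label{eq:wt and dim}
\wt(R_m,\cF)=p_mh_m\nu_m-q_mh'_m(\nu'_m+e),\qquad \dim R_m=p_mh_m-q_mh'_m.
\end{equation}
Dividing, we obtain
\begin{equation} \label{eq:mu m}
\mu_m=\nu_m+\theta_m\,(\nu_m-\nu'_m-e),\qquad\text{where}\quad
\theta_m=\frac{q_m}{3m+p_m\left(h_m/h'_m-1\right)}.
\end{equation}
We evaluate this expression in two different limits.

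First fix $N$ and let $m\to\infty$. Put $\ell=\partial_aV(N,1)/V(N,1)\ge0$. By \eqref{eq:expansion} and homogeneity,
\[
\frac{\nu_m}{m}\to\sigma(N,1),\qquad \nu_m-\nu'_m\to\partial_a\sigma(N,1),\qquad \frac{h_m}{h'_m}=1+\frac{\ell}{m}+O(m^{-2}).
\]
Both $p_m$ and $q_m$ are asymptotic to $m^2/2$, so $\theta_m/m\to1/(6+\ell)$. Hence
\[
\mu_\infty=\sigma(N,1)+\frac{\partial_a\sigma(N,1)-e}{6+\ell}.
\]
Substituting $\sigma=W/V$ gives \eqref{eq:mu infty}. Since $\ell=O(N^{-1})$, we also deduce from \eqref{eq:taylor} that
\begin{equation} \label{eq:first limit}
\mu_\infty=SN+\gamma+\frac{S-e}{6}+O(N^{-1}).
\end{equation}

Next fix $m=k$ and let $N\to\infty$. By Lemma \ref{lem:base},
\[
\nu_k=S\left(kN+\tfrac12\right)+\gamma k-\tfrac12+O(N^{-1}),\qquad \nu_k-\nu'_k=S+O(N^{-1}).
\]
We also have $h_k/h'_k=1+O(N^{-1})$, and therefore
\[
\theta_k=\frac{(k-1)(k-2)}{6k}+O(N^{-1})=\frac k6-\frac12+\frac1{3k}+O(N^{-1}).
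\]
Inserting these into \eqref{eq:mu m} gives
\begin{equation} \label{eq:second limit}
\mu_k=k(SN+\gamma)+\frac{S-1}{2}+(S-e)\left(\frac k6-\frac12+\frac1{3k}\right)+O(N^{-1}).
\end{equation}
By \eqref{eq:first limit} and \eqref{eq:second limit},
\[
k\mu_\infty-\mu_k=\frac{1-S}{2}+(S-e)\left(\frac12-\frac1{3k}\right)+O(N^{-1}),
\]
which is \eqref{eq:chow weight}.
\end{proof}

\begin{thm} \label{thm:criterion}
There is an integer $N_0$, depending only on $B$ and $H$, with the following property. For every $N\ge N_0$, every smooth $X\in|-K_{B\times\bP^2}|$ and every integer $k$ with $1\le k<\frac{2}{3\delta(B)}$, the pair $(X,kL)$ is Chow unstable.
\end{thm}

\begin{proof}
Choose $E$ with $S=1/\delta(B)$. For $k$ in the given range we have $\frac12-\frac{S}{3k}<0$. Moreover $e(\frac12-\frac1{3k})\ge0$. By \eqref{eq:chow weight}, we get $k\mu_\infty<\mu_k$ for $N\gg0$.

By \eqref{eq:mu m}, the numbers $\mu_m$ depend on $X$ only through $e$. Both $e$ and $k$ take finitely many values, so a single $N_0$ works for all of them. Lemma \ref{lem:unstable} completes the proof.
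\end{proof}

This proves Theorem \ref{main:criterion}, since the range of $k$ is empty in the remaining case $B=\bP^1$.

\section{Applications} \label{sec:applications}

\subsection{An explicit threefold}

In dimension three one can avoid the limit $N\to\infty$.

\begin{expl} \label{expl:threefold}
Let $B$ be the minimal resolution of $\bP(1,2,3)$. Its rays are generated by
\[
(1,0),\quad(0,1),\quad(-1,-1),\quad(-2,-3),\quad(-1,-2),\quad(0,-1),
\]
and the polygon of $A=-K_B$ is a translate of the triangle with vertices $(0,0),(3,0),(0,2)$. Choose the nef divisor $H$ so that the polygon of $aA+H$ is a translate of the polygon $P_a$ with vertices
\[
(0,0),\quad(3a+4,0),\quad(3a+3,1),\quad(3,2a+1),\quad(1,2a+2),\quad(0,2a+2).
\]
Then $A+H$ is ample. Let $E$ correspond to the ray $(-2,-3)$ and put $T=6a+9$. The monomial given by $(i,j)\in P_a$ vanishes along $E$ to order $T-2i-3j$. The functions $V$ and $W$ are the leading terms of $h$ and $w$, so
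\[
V(a,1)=\mathrm{area}(P_a)=\frac{T^2}{12}-\frac54,\qquad
W(a,1)=\int_{P_a}(T-2i-3j)\,di\,dj=\frac{T^3}{36}-\frac{11}{12}.
\]

Take $N=1$ and let $X$ be general, so that $e=0$. At $(a,b)=(1,1)$ we have
\[
V=\frac{35}{2},\qquad \partial_aV=15,\qquad W=\frac{557}{6},\qquad \partial_aW=\frac{225}{2}.
\]
Thus $\mu_\infty=\frac{1339}{240}$ by \eqref{eq:mu infty}. The rows $j=0,\dots,4$ of $P_1$ contain $8,7,5,4,2$ lattice points, and the vanishing orders in these rows add up to $64,42,25,12,4$. Since $q_1=0$, we get
\[
\mu_1=\frac{147}{26}>5.65>5.58>\frac{1339}{240}=\mu_\infty .
\]
Finally, $h^0(X,L)=3\cdot 26=78$ and $(L^3)=9(A+H)^2+3A\cdot(A+H)=360$. By Lemma \ref{lem:unstable}, $X\subseteq\bP^{77}$ is a linearly normal Calabi--Yau threefold of degree $360$ that is Chow unstable.
\end{expl}

\subsection{Bases with small stability threshold}

Sylvester's sequence satisfies
\begin{equation} \label{eq:unit fractions}
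\frac1{s_0}+\dots+\frac1{s_{d-1}}+\frac1{s_d-1}=1.
\end{equation}
Let $e_1,\dots,e_d$ be the standard basis of $\bR^d$, and let $Q_d$ be the simplex with vertices $0,s_0e_1,\dots,s_{d-1}e_d$. It is defined by the inequalities $x_i\ge0$ and $\lambda(x)\ge0$, where
\[
\lambda(x)=(s_d-1)\left(1-\frac{x_1}{s_0}-\dots-\frac{x_d}{s_{d-1}}\right).
\]
The affine function $\lambda$ has integer coefficients, and $\lambda(1,\dots,1)=1$ by \eqref{eq:unit fractions}.

A lattice triangulation is \emph{unimodular} if its maximal simplices have normalized volume one. It is \emph{regular} if they are the domains of linearity of a convex piecewise affine function. The next lemma is due to Singh \cite[\S 3]{Sin25}. We include the short argument by chimney polytopes, which also appears in \cite[\S 3.1]{CCJP26}.

\begin{lem} \label{lem:triangulation}
$Q_d$ has a regular unimodular triangulation.
\end{lem}

\begin{proof}
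We use the following result from \cite[\S 2]{HPPS21}. Suppose that a lattice polytope $Q$ has a regular unimodular triangulation, and that an integral affine function $\lambda$ is nonnegative on $Q$. Then the polytope $\{(x,z)\mid x\in Q,\ 0\le z\le\lambda(x)\}$ has such a triangulation too.

The lemma is clear for $Q_1=[0,2]$. If it holds for $Q_d$, then it holds for
\[
C=\{(x,z)\mid x\in Q_d,\ 0\le z\le \lambda(x)\}.
\]
This is the simplex with base $Q_d\times\{0\}$ and apex $(0,s_d-1)$. The simplex $Q_{d+1}$ has the same base and apex $p=(0,s_d)$. Hence $Q_{d+1}$ is the union of $C$ and the pyramid with apex $p$ over the facet $\{z=\lambda(x)\}$ of $C$. The function $z-\lambda(x)$ takes the value $1$ at $p$, so joining $p$ to the simplices in this facet gives a unimodular triangulation of $Q_{d+1}$. Extending the convex function on $C$ by a sufficiently large value at $p$ shows that this triangulation is regular.
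\end{proof}

\begin{lem} \label{lem:sylvester base}
For every $d\ge 2$ there is a smooth projective toric variety $B$ of dimension $d$ such that $-K_B$ is nef and
\[
\delta(B)\le\frac{d+1}{s_d-1}.
\]
\end{lem}

\begin{proof}
Let $Q=Q_d-(1,\dots,1)$. Every facet of $Q$ lies at lattice distance one from the origin. Take a triangulation as in Lemma \ref{lem:triangulation}, with convex function $\psi$. Let $B$ be the toric variety whose fan consists of the cones over the simplices in $\partial Q$. These simplices are unimodular and lie at lattice distance one from the origin, so $B$ is smooth.

Let $\varphi$ be the function that is linear on each cone and equals $1$ on $\partial Q$. It is convex, so $-K_B$ is nef. Let $\tilde\psi$ be the function that is linear on each cone and equals $\psi$ on $\partial Q$. If two adjacent maximal cones lie over the same facet of $Q$, then across their common wall $\varphi$ is linear and $\tilde\psi$ is strictly convex. Across every other wall, $\varphi$ is strictly convex. Thus $\tilde\psi+c\varphi$ is strictly convex for $c\gg0$, and $B$ is projective.

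The vertices of $Q$ are $u_0=-(1,\dots,1)$ and $u_i=u_0+s_{i-1}e_i$ for $1\le i\le d$. Put $y_i(x)=\langle x,u_i\rangle+1$. The anticanonical polytope of $B$ is the simplex $\Delta=\{y_0,\dots,y_d\ge0\}$, and \eqref{eq:unit fractions} gives
\[
\frac{y_0}{s_d-1}+\frac{y_1}{s_0}+\dots+\frac{y_d}{s_{d-1}}=1.
\]
So $y_0$ equals $s_d-1$ at one vertex of $\Delta$ and vanishes at the other $d$. By \eqref{eq:S}, the divisor $E$ with $u_E=u_0$ satisfies $S(E)=\frac{s_d-1}{d+1}$.
\end{proof}

\begin{thm} \label{thm:sylvester}
For every $n\ge3$ there are a Calabi--Yau manifold $X$ of dimension $n$ and a very ample line bundle $L$ on $X$ such that, for all $1\le k<\frac{2(s_{n-1}-1)}{3n}$, the pair $(X,kL)$ is Chow unstable and $kL$ has no balanced metric.
\end{thm}

\begin{proof}
Let $B$ be given by Lemma \ref{lem:sylvester base} with $d=n-1$, and let $H$ be an ample toric divisor on $B$. Let $X\subseteq B\times \bP^2$ be a smooth anticanonical divisor. It is a Calabi--Yau $n$-fold by Lemma \ref{lem:CY}. Since
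\[
\frac{2}{3\delta(B)}\ge\frac{2(s_{n-1}-1)}{3n},
\]
Theorem \ref{thm:criterion} provides $L$. A balanced embedding is Chow semistable \cite{Zha96,Luo98}, which gives the last assertion.
\end{proof}

\subsection{The slope inequality}

The bundle $\cB\to\bP^1$ realizes the weights computed above as degrees of vector bundles.

\begin{thm} \label{thm:slope}
For every $n\ge3$ there are a smooth projective variety $\cX$, a flat morphism $g\colon\cX\to\bP^1$ whose general fiber $X$ is a Calabi--Yau $n$-fold, and a $g$-very ample line bundle $\cL$ such that
\[
\frac{(k\cL)^{n+1}}{(n+1)\,(k\cL|_X)^n}<\frac{\deg g_*(k\cL)}{\rk\, g_*(k\cL)}
\]
for all $1\le k<\frac{2(s_{n-1}-1)}{3n}$.
\end{thm}

\begin{proof}
Let $B$ and $E$ be as in the proof of Lemma \ref{lem:sylvester base} with $d=n-1$, let $H$ be ample, and form $\cB$ as in Subsection \ref{sec:base}. The bundle $\pi_*\cA$ is globally generated by \eqref{eq:pushforward}, and so is $A$. Hence $\cA\boxtimes\cO(3)$ is globally generated on $\cB\times\bP^2$, and its sections restrict onto $H^0(Y,-K_Y)$ on every fiber over $\bP^1$.

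A general member $\cX$ of $|\cA\boxtimes\cO(3)|$ is therefore smooth and contains no fiber. The projection $g\colon\cX\to\bP^1$ is flat. Its general fiber is a general anticanonical divisor $X\subseteq Y$, for which $e=0$.

Let $\cL$ be the restriction of $(N\cA+\cH)\boxtimes\cO(1)$ to $\cX$. The relative version of \eqref{eq:sequence} reads
\[
0\to\pi_*\big((mN-1)\cA+m\cH\big)^{\oplus q_m}\to\pi_*(mN\cA+m\cH)^{\oplus p_m}\to g_*(m\cL)\to0 .
\]
Comparing \eqref{eq:pushforward} with \eqref{eq:wt and dim}, we see that $g_*(m\cL)$ has degree $\wt(R_m,\cF)$ and rank $\dim R_m$. Its slope is thus $\mu_m$. Letting $m\to\infty$, asymptotic Riemann--Roch gives
\[
\mu_\infty=\frac{\cL^{n+1}}{(n+1)\,(\cL|_X)^n}.
\]
The desired inequality is therefore $k\mu_\infty<\mu_k$. Since $S(E)=\frac{s_{n-1}-1}{n}$, it holds throughout the given range for $N\gg0$, by \eqref{eq:chow weight}.
\end{proof}

\begin{thebibliography}{HPPS21}

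\bibitem[ADV11]{ADV11} C. Arezzo and A. Della Vedova, \emph{On the K-stability of complete intersections in polarized manifolds}, Adv. Math. \textbf{226} (2011), 4796--4815.

\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[Bos94]{Bos94} J.-B. Bost, \emph{Semi-stability and heights of cycles}, Invent. Math. \textbf{118} (1994), 223--253.

\bibitem[CCJP26]{CCJP26} J. B. Caicedo, F. Castillo, M. Juhnke and G. Poullot, \emph{Sylvester simplices: triangulations and Ehrhart-theoretic aspects}, arXiv:2609.23710.

\bibitem[CH88]{CH88} M. Cornalba and J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 455--475.

\bibitem[CLS11]{CLS11} D. A. Cox, J. B. Little and H. K. Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

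\bibitem[DLY26]{DLY26} T. Delcroix, K. L. Lee and N. Yotsutani, \emph{Spherical secondary polytopes and equivariant Chow polytopes}, arXiv:2611.41445.

\bibitem[Don01]{Don01} S. K. Donaldson, \emph{Scalar curvature and projective embeddings, I}, J. Differential Geom. \textbf{59} (2001), 479--522.

\bibitem[ETW22]{ETW22} L. Esser, B. Totaro and C. Wang, \emph{Calabi--Yau varieties of large index}, arXiv:2209.04597.

\bibitem[Fin04]{Fin04} J. Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. \textbf{68} (2004), 397--432.

\bibitem[FO18]{FO18} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. (2) \textbf{70} (2018), 511--521.

\bibitem[HPPS21]{HPPS21} C. Haase, A. Paffenholz, L. C. Piechnik and F. Santos, \emph{Existence of unimodular triangulations---positive results}, Mem. Amer. Math. Soc. \textbf{270} (2021), no. 1321.

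\bibitem[Kem78]{Kem78} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. (2) \textbf{108} (1978), 299--316.

\bibitem[Li26]{Li26} Z. Li, \emph{Chow stability of polarized K3 surfaces with ADE singularities}, arXiv:2611.17901.

\bibitem[Luo98]{Luo98} H. Luo, \emph{Geometric criterion for Gieseker--Mumford stability of polarized manifolds}, J. Differential Geom. \textbf{49} (1998), 577--599.

\bibitem[Mor99]{Mor99} I. Morrison, \emph{Stability of Hilbert points of generic K3 surfaces}, preprint, Centre de Recerca Matem\`atica, 1999.

\bibitem[Mum77]{Mum77} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. (2) \textbf{23} (1977), 39--110.

\bibitem[Oda12]{Oda12} Y. Odaka, \emph{The Calabi conjecture and K-stability}, Int. Math. Res. Not. IMRN (2012), no. 10, 2272--2288.

\bibitem[Ono11]{Ono11} H. Ono, \emph{A necessary condition for Chow semistability of polarized toric manifolds}, J. Math. Soc. Japan \textbf{63} (2011), 1377--1389.

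\bibitem[OSY12]{OSY12} H. Ono, Y. Sano and N. Yotsutani, \emph{An example of an asymptotically Chow unstable manifold with constant scalar curvature}, Ann. Inst. Fourier (Grenoble) \textbf{62} (2012), 1265--1287.

\bibitem[Sin25]{Sin25} J. Singh, \emph{Smooth Calabi--Yau varieties with large index and Betti numbers}, arXiv:2502.07031.

\bibitem[Yau78]{Yau78} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\bibitem[Zha96]{Zha96} S. Zhang, \emph{Heights and reductions of semi-stable varieties}, Compositio Math. \textbf{104} (1996), 77--105.

\end{thebibliography}

\end{document}
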